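\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\ra}{\rightarrow}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Pic}{Pic}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[Gonality sequence of an extremal curve]{On the gonality sequence of an extremal curve: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lange and Martens showed that an extremal curve of degree $d \geq 3r-1$ in $\PP^r$ has $d_{r-1} = d-1$
and violates a slope inequality. We derive this directly from Riemann-Roch and the General Position Theorem.
We also give direct proofs of their analogous theorems for curves on a general K3-surface and for
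complete intersections and Halphen curves in $\PP^3$.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth irreducible projective curve of genus $g$ over $\CC$. For $r \geq 1$ write $d_r$ for the
least degree of a divisor $D$ on $X$ with $h^0(D) \geq r+1$. These numbers form the {\it gonality sequence} of $X$,
and the relations
$$
\frac{d_r}{r} \geq \frac{d_{r+1}}{r+1}
$$
are known as the {\it slope inequalities}. A general curve satisfies all of them.

The main theorem of Lange and Martens \cite[Theorem 4.13]{lm} states that an extremal curve of degree
$d \geq 3r-1$ in $\PP^r$ has $d_{r-1} = d-1$ and violates one of these inequalities. The hard part is the value of
$d_{r-1}$, which they find in two steps. First, three lemmas of Accola \cite{a} and a theorem of Ciliberto \cite{ci}
give $d_{r-1} = \min\{(r-1)d_1, d-1\}$. Then $d_1$ is estimated by means of the classification of extremal curves
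\cite[III, Theorem 2.5]{acgh}, the gonality of curves on Hirzebruch surfaces \cite{m} and the gonality of plane curves.
Later Kato and Martens \cite{km} computed further terms of the sequence for extremal space curves, and Beorchia and
Brundu \cite{bb}, taking the theorem as their starting point, studied the $r$-th slope inequality in $\PP^r$.

The proof given here (Theorem \ref{main}) needs neither of the two steps and has no case distinctions.
Castelnuovo obtained his bound $\pi(d,r)$ for the genus by counting the conditions which a hyperplane section $H$
imposes on the series $|kH|$. We make the same count for $|D+kH|$, where $D$ computes $d_{r-1}$. The result is
$$
d_{r-1} \geq d-1 - (\pi(d,r) - g),
$$
which for $g = \pi(d,r)$ is all that is needed.

We also reprove the theorems of \cite{lm} on the other classes of curves treated there:
\begin{enumerate}
\item curves of degree at least $8(r-1)$ on a general K3-surface in $\PP^r$ (Theorem \ref{k3}), where Riemann-Roch
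on the surface takes the place of the theorems of Bogomolov and Reider;
\item complete intersections and Halphen curves in $\PP^3$ (Theorem \ref{space}), where the equality $d_2 = d-1$,
quoted in \cite{lm} from \cite{cc}, is deduced from the same count and a lemma of linear algebra.
\end{enumerate}

The idea of applying Castelnuovo's method to two different linear series is an old one, see \cite{a}, \cite{ci} and
\cite{cl}. Closest to our argument is the work of Chiantini and Ciliberto \cite{cc}, who bound the degree of a linear
series on a space curve from below in terms of the degree, the genus and the least degree of a surface containing the
curve, and who also consider higher projective spaces. Propositions \ref{bound} and \ref{halphen} are bounds of
this kind, and we claim no priority for them as statements. Our purpose is to show how little is needed for a complete
proof of the theorems of \cite{lm}.

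Section 2 contains Castelnuovo's count, Section 3 the bound for $d_{r-1}$ and Section 4 the main theorem.
Sections 5 and 6, on which the main theorem does not depend, deal with the classes (1) and (2).

\section{Preliminaries}

From now on $X \subset \PP^r$, $r \geq 2$, is nondegenerate of degree $d$, and $H$ is a general hyperplane section of $X$.
By the General Position Theorem \cite[III, \S 1]{acgh}, $H$ consists of $d$ distinct points, any $r$ of which are
linearly independent. Castelnuovo's number is
\begin{equation} \label{pi}
\pi(d,r) = \sum_{k \geq 1} \max\{0,\; d-1-k(r-1)\}.
\end{equation}
For $d-1 = m(r-1) + \epsilon$ with $1 \leq \epsilon \leq r-1$ this is the familiar expression
$\binom{m}{2}(r-1) + m\epsilon$. The curve $X$ is {\it extremal} if $g = \pi(d,r)$.

For a divisor $B$ on $X$ let
$$
v(B) := h^0(B) - h^0(B-H)
$$
be the number of conditions which $H$ imposes on $|B|$. The following lemma is the basic step of Castelnuovo's method.
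In coding theory it is known as a bound for the product with an MDS code (see \cite[Theorem 2.5]{mz}).

\begin{lem} \label{growth}
If $|B|$ is base point free, then
$$
v(B+H) \geq \min\{d,\; v(B) + r-1\}.
$$
\end{lem}

\begin{proof}
Choose a set $Y$ of $v(B)$ points of $H$ imposing independent conditions on $|B|$, and a set $Z$ of
$\min\{d - v(B), r-1\}$ further points of $H$. By general position, some linear form $\ell$ vanishes on $Z$ and at
no point of $Y$. Let $\sigma \in H^0(B)$ have no zero in $Z$.

The sections in $\ell \cdot H^0(B)$ vanish on $Z$ and take arbitrary values on $Y$. The products of $\sigma$ with
linear forms take arbitrary values on $Z$. So $Y \cup Z$ imposes independent conditions on $|B+H|$.
\end{proof}

\section{The gonality sequence}

For the rest of the paper fix a divisor $D$ of degree $d_{r-1}$ with $h^0(D) \geq r$. By minimality, $h^0(D-P) < r$
for every point $P$. So $h^0(D) = r$ and $|D|$ is base point free. Put
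$$
v_k := v(D + (k-1)H) \quad \mbox{for} \quad k \geq 1.
$$

\begin{lem} \label{sum}
We have $d_{r-1} \leq d-1$, $v_1 = r$ and
$$
g + (d-1-d_{r-1}) = \sum_{k \geq 1} (d - v_k).
$$
\end{lem}

\begin{proof}
Since $h^0(H-P) \geq r$ for a point $P$, we have $d_{r-1} \leq d-1$. Hence $h^0(D-H) = 0$. Thus $v_1 = r$, and by
Riemann-Roch the left hand side equals $h^1(D-H)$. Again by Riemann-Roch,
$$
d - v_k = h^1(D+(k-2)H) - h^1(D+(k-1)H).
$$
As $h^1(D+kH) = 0$ for large $k$, the right hand side also equals $h^1(D-H)$.
\end{proof}

\begin{prop} \label{bound}
$0 \leq d-1-d_{r-1} \leq \pi(d,r) - g$.
\end{prop}

\begin{proof}
Starting from $v_1 = r$, Lemma \ref{growth} gives $v_k \geq \min\{d,\; k(r-1)+1\}$ for all $k$. So the sum in
Lemma \ref{sum} is bounded term by term by the sum \eqref{pi}.
\end{proof}

\begin{ex}
The upper bound can be attained by curves which are not extremal. A smooth curve of type $(a,a+2)$ on a smooth quadric
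has $d = 2a+2$ and $g = a^2 - 1 = \pi(d,3) - 1$. So $d_2 \geq 2a$, and twice the $g^1_a$ cut out by a ruling gives equality.
\end{ex}

\section{The slope inequality}

The passage from $d_{r-1}$ to the slope inequalities is the duality argument of \cite[Lemma 4.8]{lm}.
We include a proof of the part we need.

\begin{lem} \label{dual}
Suppose that $d_{r-1} = d-1$, $d \geq 2r$ and $g \geq 2d-3r+2$. Then $n := g-1-d+r$ is positive and
$$
\frac{d_n}{n} < \frac{d_{n+1}}{n+1}.
$$
\end{lem}

\begin{proof}
We have $n \geq d-2r+1 \geq 1$. By Riemann-Roch, $h^0(K_X-H) \geq n+1$. So
$$
d_n \leq 2g-2-d < 3n,
$$
the second inequality being the hypothesis on $g$. If a divisor $B$ of degree $2g-d$ had $h^0(B) \geq n+2$, then
$K_X - B$ would have degree $d-2$ and $h^0(K_X-B) \geq r$, contrary to $d_{r-1} = d-1$. Therefore
$$
d_{n+1} \geq 2g+1-d \geq d_n + 3 > d_n + \frac{d_n}{n},
$$
as claimed.
\end{proof}

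\begin{theorem}[{\cite[Theorem 4.13]{lm}}] \label{main}
Every extremal curve of degree $d \geq 3r-1$ in $\PP^r$, $r \geq 2$, has $d_{r-1} = d-1$ and violates a slope inequality.
\end{theorem}

\begin{proof}
As $g = \pi(d,r)$, Proposition \ref{bound} gives $d_{r-1} = d-1$. The first three terms of \eqref{pi} are $d-r$,
$d-2r+1$ and $d-3r+2 \geq 1$. So $g \geq 2d-3r+2$, and Lemma \ref{dual} applies.
\end{proof}

\section{Curves on a general K3-surface}

Let $S \subset \PP^r$, $r \geq 3$, be a K3-surface of degree $e = 2r-2$, embedded by a complete linear system.
We assume that $S$ is general in the sense that $\cO_S(1)$ generates $\Pic S$. The proof below follows the vector bundle
method of Lazarsfeld \cite{la} and Reider, as do \cite[Lemma 5.1]{lm} and, for more general surfaces,
\cite[Section 4]{hlu}. The difference is that the destabilizing section comes from Riemann-Roch.

\begin{theorem}[{\cite[Theorem 5.3]{lm}}] \label{k3}
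Every smooth irreducible curve $X \subset S$ of degree $d \geq 8(r-1)$ has $d_{r-1} = d-1$ and violates a slope inequality.
\end{theorem}

\begin{proof}
We have $X \in |\cO_S(m)|$ with $d = me$ and $m \geq 4$. Since $h^0$ and $h^1$ of $\cO_S(1-m)$ vanish, restriction
identifies $H^0(\cO_S(1))$ with $H^0(H)$. So $X$ is nondegenerate and $h^0(H) = r+1$.

Choose $\sigma_1, \sigma_2 \in H^0(D)$ without common zero and let $F$ be the kernel of the surjection
$(\sigma_1,\sigma_2): \cO_S^2 \ra \cO_X(D)$. This is a vector bundle of rank 2 with $\det F = \cO_S(-m)$,
$c_2(F) = \deg D < me$ and $h^0(F) = 0$ (cf.\ \cite[\S 1]{la}). For $2 \leq k \leq m-2$ we have $k(m-k) \geq m$ and hence
\begin{equation} \label{c2}
c_2(F(k)) = \deg D - k(m-k)e < 0.
\end{equation}
In particular
$$
\chi(F(2)) = 4 + \tfrac{1}{2}(m-4)^2e - c_2(F(2)) > 0.
$$
By Serre duality $h^2(F(2)) = h^0(F(m-2))$, so $F(2)$ or $F(m-2)$ has a nonzero section. Thus the least $k$ with
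$h^0(F(k)) > 0$ satisfies $1 \leq k \leq m-2$. By minimality and the assumption on $\Pic S$, a nonzero section of $F(k)$
vanishes on no curve. So $c_2(F(k)) \geq 0$, and \eqref{c2} forces $k=1$.

A nonzero section of $F(1)$ is a nontrivial relation $\ell_1\sigma_1 + \ell_2\sigma_2 = 0$ on $X$ with linear forms
$\ell_1, \ell_2$. Then $\ell_1$ is nonzero and vanishes on the divisor of $\sigma_2$. Hence $D \sim H - Z$ with $Z$ effective.
As $H$ is very ample and $h^0(D) = h^0(H) - 1$, we get $\deg Z = 1$, that is $d_{r-1} = d-1$.
Finally $g = \frac{1}{2}md + 1 > 2d$, so Lemma \ref{dual} applies.
\end{proof}

\section{Space curves}

If the general plane section of a space curve lies on no curve of small degree, the numbers $v_k$ grow faster than
Lemma \ref{growth} predicts. This is a consequence of the next lemma. The first step of its proof is borrowed from
Kronecker's theory of singular pencils of matrices. The determinant in the second step is modelled on the treatment
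of the numerical character by Gruson and Peskine \cite{gp}.

\begin{lem} \label{field}
Let $L = K(x,y)$ be a finite extension of a field $K$ of characteristic $0$, and let $c \geq 0$ be an integer such that
no nonzero polynomial over $K$ of degree $\leq c$ vanishes at $(x,y)$. Let $U \subset V$ be $K$-subspaces of $L$ with
$$
xU + yU \subset V, \qquad \dim U > \binom{c}{2}, \qquad \dim L/V > \binom{c}{2}.
$$
Then $\dim V/U > c$.
\end{lem}

\begin{proof}
We use induction on $c$. For $c=0$ the lemma says that the field $L = K[x,y]$ has no nonzero proper ideal.
Let $c \geq 1$ and assume that $\dim V/U \leq c$.

{\it Step 1: The map $x + \tau y: V/U \ra L/V$ is injective for all but finitely many $\tau \in K$.}
Otherwise it also has a kernel when $\tau$ is an indeterminate, and so it kills a polynomial
$b_0 + b_1\tau + \dots + b_m\tau^m$ with $b_i \in V/U$ and $b_0 \neq 0$. This means that $xb_0 = 0$ and
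$yb_i = -xb_{i+1}$, where $b_{m+1} = 0$. So the span $W$ of the $b_i$ satisfies
$$
yW \subset xW \quad \mbox{and} \quad \dim xW < \dim W \leq c.
$$
Let $U'$ and $V'$ be the preimages in $L$ of $W \subset V/U$ and $xW \subset L/V$. Then $U \subset U' \subset V'$,
$xU' + yU' \subset V'$ and
$$
\dim V'/U' \leq c-1, \qquad \dim L/V' > \binom{c}{2} - (c-1) = \binom{c-1}{2}.
$$
This contradicts the induction hypothesis.

{\it Step 2: Construction of an equation of degree $\leq c$.}
Replace $x$ by a general $x + \tau y$. By Step 1 and the theorem of the primitive element we then have
$U = \{a \in V \;|\; xa \in V\}$ and $L = K[x]$. For $j \geq 0$ put
$$
V_j := \{ a \in L \;|\; a, xa, \dots, x^ja \in V \}.
$$
So $V_0 = V$ and $V_1 = U$, and $V_j = 0$ for large $j$ because $V \neq L$. If $a \in V_{j+1}$, then $a, \dots, x^ja \in U$.
Hence $yV_{j+1} \subset V_j$. Multiplication by $x$ embeds $V_{j+1}/V_{j+2}$ into $V_j/V_{j+1}$, so the numbers
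$c_j := \dim V_j/V_{j+1}$ satisfy $c \geq c_0 \geq c_1 \geq \cdots$. Since
$$
c_1 + c_2 + \cdots = \dim U > (c-1) + (c-2) + \dots + 1,
$$
there is an index $q$ with $n := c_q = c_{q+1} > 0$.

For decreasing $j$, down to $j = q$, multiply the basis of $V_{j+1}/V_{j+2}$ already chosen by $x$ and extend it to a basis of
$V_j/V_{j+1}$. No new element is needed for $j=q$. We obtain integers $m_1, \dots, m_n > q$ and nonzero elements
$e_i \in V_{m_i}$ such that each $V_j$ with $j \geq q$ is spanned by the $x^le_i$ with $0 \leq l \leq m_i - j$.
As $ye_i \in V_{m_i-1}$, we can write
$$
ye_i = \sum_{k=1}^n p_{ik}(x)e_k \quad \mbox{with} \quad \deg p_{ik} \leq m_k - m_i + 1.
$$
The polynomial $\det(\eta \cdot \mathrm{Id} - (p_{ik}(\xi))) \in K[\xi,\eta]$ therefore vanishes at $(x,y)$.
It is monic in $\eta$, and by the degree bounds its total degree is $n \leq c$. This is a contradiction.
\end{proof}

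Let $s \geq 2$ and $d > s(s-1)$. Write $d = ps - \epsilon$ with $0 \leq \epsilon < s$, so that $p \geq s$. Halphen's number is
$$
G(d,s) = \frac{1}{2}ps(p+s-4) + 1 - \epsilon(p+s-3) + \binom{\epsilon}{2}.
$$
It can be written as a sum like \eqref{pi}. Let $\delta_0, \delta_1, \dots$ be the sequence
$$
1,\, 2, \dots, s-1,\, \underbrace{s, \dots, s}_{p-s+1},\, s-1, \dots, 2,\, 1,\, 0,\, 0, \dots,
$$
where for $\epsilon > 0$ the term $\epsilon$ is omitted from the descending part. Its sum is $d$, and with
$u_k := \delta_0 + \dots + \delta_k$ we have
\begin{equation} \label{G}
\sum_{k \geq 1} (d-u_k) = \sum_{k \geq 1} (k-1)\delta_k = G(d,s).
\end{equation}
Indeed, for $\epsilon = 0$ this follows from the symmetry $\delta_k = \delta_{p+s-2-k}$, and omitting the term $\epsilon$
amounts to lowering $\delta_k$ by 1 for $p+s-1-\epsilon \leq k \leq p+s-2$.

\begin{prop} \label{halphen}
Let $X \subset \PP^3$ have degree $d > s(s-1)$, and suppose that its general plane section lies on no plane curve of
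degree $<s$. Then
$$
0 \leq d-1-d_2 \leq G(d,s) - g.
$$
\end{prop}

\begin{proof}
Choose general affine coordinates $t,x,y$ on the complement of the plane of $H$. The function $t$ on $X$ has polar divisor $H$.
So $L := \CC(X) = K(x,y)$ has degree $d$ over $K := \CC(t)$. There is no equation of degree $<s$ for $(x,y)$ over $K$,
since it would put almost all plane sections $t = \mathrm{const}$ on curves of degree $<s$.

For a divisor $B$, the $K$-span of $H^0(B)$ in $L$ has dimension $v(B)$: if
$t_*\cO_X(B) = \bigoplus \cO_{\PP^1}(a_i)$, then both numbers count the $a_i \geq 0$. So the $K$-span $U_k$ of
$H^0(D+(k-1)H)$ has dimension $v_k$. Since $1,x,y \in H^0(H)$, we have $U_{k-1} + xU_{k-1} + yU_{k-1} \subset U_k$.

By Lemma \ref{sum} and \eqref{G} it suffices to show that $v_k \geq u_k$ for all $k \geq 1$. We have $v_1 = 3 = u_1$.
Suppose that $v_{k-1} \geq u_{k-1}$ but $v_k < u_k$, and put $c := \delta_k - 1$. Then
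$$
0 \leq \dim U_k/U_{k-1} \leq c < s.
$$
In the sequence above all of the numbers $1, \dots, c$ occur before $\delta_k$, and all but at most one of them occur
after it. Hence
$$
\dim U_{k-1} \geq u_{k-1} > \binom{c}{2} \quad \mbox{and} \quad \dim L/U_k > d - u_k \geq \binom{c}{2}.
$$
This contradicts Lemma \ref{field}.
\end{proof}

A {\it Halphen curve} is a curve which, for some $s \geq 2$ and $d > s(s-1)$, has the largest genus among the smooth
irreducible space curves of degree $d$ lying on no surface of degree $<s$. By \cite{gp} such a curve has genus $G(d,s)$
and is projectively normal.

\begin{theorem}[{\cite[Theorems 6.1 and 6.3]{lm}}] \label{space}
Let $X \subset \PP^3$ be either
\begin{enumerate}
\item a smooth complete intersection of type $(s,p)$ with $2 \leq s \leq p$, or
\item a Halphen curve.
\end{enumerate}
Then $d_2 = d-1$. Moreover, $X$ violates a slope inequality if $p \geq 4$ in the first case and if $d \geq 11$ in the second.
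\end{theorem}

\begin{proof}
In both cases $d > s(s-1)$ and $g = G(d,s)$, and $X$ is projectively normal and lies on no surface of degree $<s$.
By projective normality every plane curve through a plane section of $X$ is cut out by a surface containing $X$.
So Proposition \ref{halphen} applies and gives $d_2 = d-1$.

For $s=2$, $s=3$ and $s \geq 4$ the sum $u_1+u_2+u_3$ is at most $15$, $18$ and $19$ respectively.
By \eqref{G}, $g \geq 3d - (u_1+u_2+u_3)$. So the condition $g \geq 2d-7$ of Lemma \ref{dual} holds as soon as
$d \geq 8$, $11$ and $12$ respectively. This is true in the first case, where $d \geq 4s$, and in the second,
where $d \geq 11$ and $d > s(s-1)$.
\end{proof}

\end{document}
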